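# The domino problem in the hyperbolic plane: a short proof by cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof that the general problem of tiling the hyperbolic plane with Wang tiles is undecidable. The reduction starts from the ordinary halting problem. It needs neither a hierarchy of computing areas nor Hooper's theorem on immortal machines. Computations are started everywhere, and they do not disturb one another because each one is followed by its inverse.

## 1 Introduction

The domino problem, which goes back to Wang [17], asks whether a given finite set of tiles can tile the plane. If one tile is required to occur, it can be used to start a machine, and undecidability follows easily. The **general problem**, where no tile is prescribed, is harder. In the Euclidean plane it was shown undecidable by Berger [5], and again by Robinson [15], who asked about the hyperbolic plane and later settled there the case of a prescribed tile [16]. The general hyperbolic problem was solved independently by Margenstern [11, 12] and Kari [10].

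These solutions represent the two approaches known to us. Margenstern builds a hierarchy of nested computing areas and routes the signals of each area around the smaller ones. Later versions of this approach are in [8, 13]. Kari simulates piecewise affine maps, and his method extends to surface groups and hyperbolic groups [1, 2]. His reduction is short, but it starts from Hooper's theorem [9]: one cannot decide whether a Turing machine has some configuration, possibly infinite, from which it runs forever. The nested construction is then found in the proof of that theorem.

Here we do without such a construction. The **heptagrid** is the tessellation $\{7,3\}$ by regular heptagons, three at each vertex. A **Wang tile** is such a heptagon with a colour on each edge. A **tiling** by a set of Wang tiles puts a copy of one of them on each heptagon of the grid, so that adjacent copies agree on their common edge. Copies may be rotated. The proof is valid whether or not they may also be reflected.

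**Theorem 1** *No algorithm decides whether a given finite set of Wang tiles admits a tiling of the hyperbolic plane.*

The idea is as follows. Each row of tiles is longer than the previous one, so there is room to insert a new computation under every tile. A computation acts as a permutation on the signals which cross it. We insert it together with its inverse, so that older computations do not notice it. The price is that the new computation cannot choose its incoming signals. We therefore use it only to test whether these signals describe a halting run. A second permutation, inserted in the same way, ensures that every finite sequence of signals is tested somewhere.

The closest earlier work is by Bartholdi and Mitrofanov [3]. They simulate counter machines by recursively defined permutations of sequences, keeping the counters in exponents. They also translate their result into a question on tilings of a hyperbolic sector with a prescribed colour at the top. Our permutation $t$ is of their kind, and its differences of integer parts come from Kari [10]. Undoing a computation by its inverse is Bennett's idea [4], and working with data one does not control, then restoring it, recalls catalytic computation [6]. What we believe to be new is the way the prescribed origin is removed, through the seeds of section 2.3 and lemma 3.

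Section 2 gives the ingredients, which involve no geometry. Section 3 turns them into tiles and proves the theorem. The only undecidability result we assume is that of the halting problem for counter machines.

## 2 The ingredients

### 2.1 Programs

We use the halting problem in an arithmetical form due to Minsky [14] and Conway [7]. A **program** consists of an integer $p\ge2$, non-negative integers $N,m_0,\dots,m_{p-1}$, and a set $H\subseteq\{0,\dots,p-1\}$. Its run is the sequence
$$n_0=N,\qquad n_{k+1}=\lfloor m_i\,n_k/p\rfloor\quad\text{where } i=n_k\bmod p .$$
The program **halts** if $n_k\bmod p\in H$ for some $k$.

**Lemma 1** *It is undecidable whether a program halts.*

*Proof.* A counter machine has finitely many states and counters. In each non-final state, it either increments a counter, or tests a counter and decrements it if it is positive. The next state depends only on the current state and on the result of the test. It is undecidable whether such a machine, started with empty counters, reaches its final state [14].

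Give distinct primes to the states and the counters, and let $p$ be their product. Code a configuration by the prime of its state times the primes of the counters, each raised to the value of its counter. The residue $i$ of the code modulo $p$ determines the state and which counters are zero. So a step multiplies the code by a fraction $f_i$ which depends only on $i$ and whose denominator divides $p$. Put $m_i=pf_i$, or $m_i=0$ if no step is defined for $i$. Let $N$ be the initial code, and let $H$ consist of the residues divisible by the prime of the final state. This program halts exactly when the machine does. $\square$

From now on, a program is fixed.

### 2.2 Two permutations

A **signal** is an element of $A=\{0,\dots,p-1\}^2$. Let $\Omega$ be the set of infinite sequences of signals. The map $\sigma:\Omega\to\Omega$ deletes the first signal.

Given a permutation $\pi_g$ of $A$ and a function $e_g:A\to\mathbb N$, consider the recursion
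$$g(ax)=\pi_g(a)\;g^{e_g(a)}(x)\qquad(a\in A).\tag{1}$$
By induction on $n$, it defines a permutation of each $A^n$, and these permutations are compatible with taking prefixes. Hence it defines a permutation $g$ of $\Omega$. The first $n$ signals of $g^{\pm1}(x)$ depend only on the first $n$ signals of $x$. We need two such permutations.

- The permutation $t$ is given by
$$\pi_t(i,d)=(i,\,(d+1)\bmod p),\qquad e_t(i,d)=\lfloor m_i(d+1)/p\rfloor-\lfloor m_id/p\rfloor .$$
- The permutation $c$ is given by any $\pi_c$ which is a single cycle on $A$, with $e_c(0,0)=2$ and $e_c(a)=1$ for all other signals $a$.

The first one computes. For $\varepsilon\in\{0,1\}$, let $F_\varepsilon$ be the set of sequences $(i_0,d_0)(i_1,d_1)\cdots$ such that, for some $k$,
$$i_k\in H\quad\text{and}\quad d_j=\varepsilon i_j\ \text{ for all } j\le k .$$

**Lemma 2** *If the program halts, there is a finite word $u$ such that every $y\in\Omega$ beginning with $u$ satisfies both $y\in F_0$ and $t^N(y)\in F_1$. If it does not halt, no $y$ satisfies both.*

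*Proof.* The formula for $e_t(i,d)$ has period $p$ in $d$. So the exponents telescope, and for $n\ge0$,
$$t^n\big((i,0)\,x\big)=(i,\,n\bmod p)\;t^{\lfloor m_in/p\rfloor}(x).$$
Let $y$ begin with $(i_0,0)\cdots(i_k,0)$. Applying this identity repeatedly, we see that $t^N(y)$ begins with $(i_0,i_0)\cdots(i_k,i_k)$ if and only if $i_j=n_j\bmod p$ for all $j\le k$.

If $n_k\bmod p\in H$, we may therefore take $u=(n_0\bmod p,0)\cdots(n_k\bmod p,0)$. Conversely, suppose that $y\in F_0$ and $t^N(y)\in F_1$. As $t$ changes no first component, both memberships are witnessed by the least $k$ with $i_k\in H$. Then $n_k\bmod p=i_k\in H$, and the program halts. $\square$

The second permutation produces all finite words.

**Lemma 3** *Let $X$ be a non-empty subset of $\Omega$ such that $x\in X$ implies $\sigma x\in X$ and $c(\sigma x)\in X$. Then every finite word over $A$ is a prefix of some element of $X$.*

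*Proof.* Put $M=p^2$. We first show, by induction on $n$, that $c^k$ is transitive on $A^n$ for every positive $k$ prime to $M$. The argument is the usual one for adding machines. The map $c^k$ is transitive on first signals. During $kM$ applications of $c$, the first signal goes $k$ times around $A$, so
$$c^{kM}(ax)=a\;c^{k(M+1)}(x).$$
As $k(M+1)$ is prime to $M$, the induction hypothesis shows that $c^{kM}$ is transitive on the words of length $n$ with a given first signal. This proves the claim. In particular, any $M^n$ consecutive points of an orbit of $c$ exhibit all prefixes of length $n$.

It remains to find arbitrarily long pieces of orbits in $X$. Suppose that $X$ contains $x,c(x),\dots,c^\ell(x)$, which is true for $\ell=0$ and some $x$. By (1), the images of these points under $\sigma$ are $c^{k_0}(\sigma x),\dots,c^{k_\ell}(\sigma x)$, where $k_0=0$ and each difference $k_{j+1}-k_j$ is 1 or 2. The set $X$ contains these images and also their images under $c$. So it contains $c^k(\sigma x)$ for $0\le k\le k_\ell+1$, and $k_\ell+1\ge\ell+1$. $\square$

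### 2.3 Guards, seeds and rules

We use six **letters**: $c,\bar c,t,\bar t$ and two **guards** $G_0,G_1$. A word $w$ in these letters defines a permutation $[w]$ of $\Omega$. The six letters act as $c,c^{-1},t,t^{-1},\mathrm{id},\mathrm{id}$ respectively, and they are applied from left to right.

| word $v$ | left signal $a$ | right signal $b$ | word $w$ |
|---|---|---|---|
| $g\in\{c,t\}$ | any $a$ | $\pi_g(a)$ | $g^{e_g(a)}$ |
| $\bar g\in\{\bar c,\bar t\}$ | any $a$ | $\pi_g^{-1}(a)$ | $\bar g^{\,e_g(b)}$ |
| empty | any $a$ | $a$ | empty |
| $G_\varepsilon$ | $(i,d)$ with $d\ne\varepsilon i$ | $a$ | empty |
| $G_\varepsilon$ | $(i,\varepsilon i)$ with $i\notin H$ | $a$ | $G_\varepsilon$ |

**Table 1** *The transitions $(v,a,b,w)$.*

For each $v$ of length at most 1 and each signal $a$ there is exactly one transition, with one exception: there is none for $v=G_\varepsilon$ and $a=(i,\varepsilon i)$ with $i\in H$. Thus $G_\varepsilon$ forbids the sequences of $F_\varepsilon$.

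The two **seeds** are the words
$$z_0=c\,\bar c\;G_0,\qquad z_1=c\,\bar c\;t^N G_1\,\bar t^{\,N}.$$
Both act as the identity. A **rule** is a quadruple $(v,a,b,zw)$, where $(v,a,b,w)$ is a transition and $z$ is either seed. By (1) and table 1, every rule $(v,a,b,v')$ satisfies
$$[v](ax)=b\;[v'](x)\qquad\text{for all }x\in\Omega.\tag{2}$$

## 3 The proof of the main theorem

### 3.1 The heptagrid and its marks

We recall the standard description of the heptagrid by Fibonacci trees, see for instance [11, 13]. Around a central heptagon, the others form rings $1,2,\dots$, and each is **white** or **black**. Going counter-clockwise, their edges have the **roles** given in table 2. A neighbour is named after the edge which leads to it.

| | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| white | father | left | son 1 | son 2 | son 3 | nephew | right |
| black | father | uncle | left | son 1 | son 2 | nephew | right |

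**Table 2** *The roles of the edges.*

Ring 1 is a cycle of seven white heptagons. Ring $n+1$ lists the sons of the heptagons of ring $n$, in order. First sons are black and the other sons are white. The nephew of a heptagon is the first son of its right neighbour. Gluing heptagons by this recipe yields a plane with three heptagons at each vertex, which is indeed the heptagrid.

It is convenient to put **marks** on the edges of tiles, with a symmetric relation telling which marks **match**. This is no more general than using colours.

**Lemma 4** *From a finite set of marked tiles, one can compute a finite set of Wang tiles which admits a tiling if and only if the marked set does.*

*Proof.* Number the edges of each marked tile cyclically by $\mathbb Z/7$, and give the tile a name $\alpha\in\{1,\dots,8\}$. Colour its edge $j$, whose mark is $\mu$, by an unordered pair
$$\{(\alpha,j,\mu),\,(\beta,j',\mu')\},$$
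where $\beta\ne\alpha$ is a name, $j'\in\mathbb Z/7$, and $\mu'$ matches $\mu$. Require that consecutive edges use different names $\beta$. Take all the Wang tiles obtained in this way.

In a marked tiling we can name the tiles greedily so that neighbours get different names. This gives a Wang tiling.

Conversely, suppose that two neighbours in a Wang tiling have the same name $\alpha$. The third tile at an end of their common edge has two consecutive edges whose colours contain $\alpha$, so its own name must be $\alpha$. The three edges at this vertex then carry, with the name $\alpha$, three numbers which differ pairwise by $\pm1$ modulo 7. This is impossible. So neighbours have different names. They therefore own different elements of their common colour, and their marks match. $\square$

### 3.2 The tiles

A rule may produce more letters than a tile has sons, so we apply rules only once every $h$ generations. Let $K$ be the greatest length of a word in a rule, and choose $h$ with $2^h\ge K$. A tile is specified by:

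- a line of table 2, with $q=3$ or $q=2$ sons;
- a **phase** $\varphi\in\mathbb Z/h$ and two signals $a,b$;
- two words $v,v'$ of length at most $K$, and a factorization $v'=v_1\cdots v_q$ whose factors may be empty.

If $\varphi=0$, we require that $(v,a,b,v')$ be a rule, and we call the tile **active**. If $\varphi\ne0$, we require that $v'=v$. We say that the tile **carries** $v$.

The mark of an edge consists of its role and a label. The father edge has the label $(\varphi,v)$, and the edge to son $j$ has the label $(\varphi+1,v_j)$. The left and right edges have the labels $a$ and $b$. The uncle and nephew edges have an empty label. Two marks match if their labels are equal and their roles are father and son, left and right, or uncle and nephew.

This finite set of tiles, denoted by $\mathcal T$, is computable from the program. The next two lemmas concern an arbitrary tiling by $\mathcal T$, in which no central heptagon is given.

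**Lemma 5** *Let $\tau'$ be the right neighbour of $\tau$. List the sons of $\tau$ in order, followed by the first son of $\tau'$. Then each tile of the list is the right neighbour of the previous one.*

*Proof.* The nephew $\nu$ of $\tau$ meets $\tau$ along its uncle edge, which lies between its father edge and its left edge. One of these two edges faces $\tau'$. The corresponding edge of $\tau'$ is next to the left edge of $\tau'$, so its role is father, uncle or son 1. The only possible match is father with son 1. Hence $\nu$ is the first son of $\tau'$, and its left edge faces the last son of $\tau$.

We now go backwards through the list. Suppose that son $j\ge2$ has its right edge towards the next tile. The edge on the other side of its father edge is a left or an uncle edge, and it faces son $j-1$. The corresponding edge of son $j-1$ is next to a father edge, so it is not a nephew edge. Hence these two edges are a left edge and a right edge. $\square$

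The **heirs** of an active tile $\tau$ are its descendants $h$ generations below, taken in order. They are active, so each carries at most one letter, and together they spell the word $v'$ of $\tau$. By lemma 5, each heir is the right neighbour of the previous one.

The **left sequence** $\lambda(\tau)\in\Omega$ consists of the left signals of $\tau$, of its first heir, of the first heir of that heir, and so on. The **right sequence** $\rho(\tau)$ is defined in the same way, with right signals and last heirs. If $\tau$ and its right neighbour $\tau'$ are active, lemma 5 shows that the last heir of $\tau$ and the first heir of $\tau'$ are again neighbours in this order. Repeating this, we get $\rho(\tau)=\lambda(\tau')$.

**Lemma 6** *Let $\tau$ be an active tile with rule $(v,a,b,v')$ and left sequence $x$. Then:*

(i) *$\rho(\tau)=[v](x)$;*

(ii) *if $v'=w\,s\,w'$ where $s$ is a letter, then some heir of $\tau$ carries $s$ and has left sequence $[w](\sigma x)$.*

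*Proof.* Let $\tau_1,\dots,\tau_r$ be the heirs of $\tau$. We have
$$\lambda(\tau_1)=\sigma x,\qquad\lambda(\tau_{j+1})=\rho(\tau_j),\qquad\rho(\tau)=b\,\rho(\tau_r).$$
We show by induction on $n$ that, for all active tiles, the two sides of (i) agree on their first $n$ signals. This is trivial for $n=0$. Assume it for $n$ and apply it to $\tau_1,\dots,\tau_r$ in turn. Then $\rho(\tau_r)$ and $[v'](\sigma x)$ agree on their first $n$ signals. By (2), $\rho(\tau)$ and $[v](x)$ agree on their first $n+1$ signals. This proves (i). Applying (i) to the heirs which precede the letter $s$ gives (ii). $\square$

### 3.3 The proof

By lemmas 1 and 4, it suffices to show that $\mathcal T$ admits a tiling if and only if the program does not halt.

*If the program halts, there is no tiling*

Suppose that there is one. We first claim that an active tile carrying $G_\varepsilon$ never has its left sequence $x$ in $F_\varepsilon$. Otherwise, take such a tile for which the index $k$ in the definition of $F_\varepsilon$ is as small as possible. The first signal of $x$ has the form $(i,\varepsilon i)$, so the rule of this tile comes from the last line of table 1. Hence $i\notin H$, so $k>0$, and $v'=zG_\varepsilon$ for a seed $z$. By lemma 6, some heir carries $G_\varepsilon$ and has left sequence $[z](\sigma x)=\sigma x$. This sequence is in $F_\varepsilon$ with index $k-1$, a contradiction.

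Let $X$ be the set of left sequences of active tiles. It is not empty, since the phase increases by 1 from father to son. The word $v'$ of every rule begins with $c\,\bar c$. So, by lemma 6, $x\in X$ implies $\sigma x\in X$ and $c(\sigma x)\in X$.

Let $u$ be the word of lemma 2. By lemma 3, some active tile has a left sequence $x$ such that $y=\sigma x$ begins with $u$. If its rule uses the seed $z_0$, one of its heirs carries $G_0$ and has left sequence $y\in F_0$. If it uses $z_1$, one of its heirs carries $G_1$ and has left sequence $t^N(y)\in F_1$. Both cases contradict the claim.

*If the program does not halt, there is a tiling*

Take the rings of section 3.1 and give ring $n$ the phase $n-1$. To each heptagon $\tau$ of the rings $1,\,1+h,\,1+2h,\dots$ we assign a word $v(\tau)$ of length at most 1 and a sequence $x(\tau)\in\Omega$, so that:

(a) $x(\tau')=[v(\tau)]\big(x(\tau)\big)$, where $\tau'$ is the right neighbour of $\tau$;

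(b) if $v(\tau)=G_\varepsilon$, then $x(\tau)\notin F_\varepsilon$.

On ring 1, take empty words and the same arbitrary sequence everywhere. Assume that one of these rings has been treated, and let $\tau$ belong to it, with $x(\tau)=ay$. By (b), there is a transition $(v(\tau),a,b,w)$. If $y\notin F_0$, let $z=z_0$. Otherwise let $z=z_1$, and note that $t^N(y)\notin F_1$ by lemma 2.

The heptagon $\tau$ has at least $2^h\ge K$ descendants $h$ rings below. Write the letters of $zw$ on the first of these descendants, one on each, and give the rest the empty word. Give the first descendant the sequence $y$, and define the sequences of the following ones by (a).

After the last descendant, condition (a) calls for the sequence $[zw](y)$. By (2), this equals $\sigma x(\tau')$, which is the sequence given to the first descendant of $\tau'$. So (a) holds all around the new ring.

The guard inside $z$ satisfies (b) by the choice of $z$. If $w=G_\varepsilon$, this guard receives the sequence $y$, and $a$ has the form $(i,\varepsilon i)$. Then $y\in F_\varepsilon$ would imply $ay\in F_\varepsilon$, which is excluded. So (b) holds on the new ring too.

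Now put on each such $\tau$ an active tile with the rule $(v(\tau),a,b,zw)$. By (a) and (2), $b$ is the first signal of $x(\tau')$, so the left and right edges match. On the rings in between, take all signals equal to $(0,0)$, and let each tile carry the word spelled by its descendants in the next active ring. In every tile, factorize $v'$ into the words carried by its sons. Then all edges match.

We have tiled the whole plane except the central heptagon. In particular, $\mathcal T$ tiles arbitrarily large discs. As $\mathcal T$ is finite, König's lemma gives a tiling of the plane. This proves theorem 1. $\square$

## Conclusion

Beyond the arrangement of tiles in rows, the proof uses one geometric fact: each tile has at least two sons, so that a seed fits under every active tile. This is why the argument does not apply to the Euclidean plane.

Computations are still nested, since younger ones are born inside older ones. But nothing has to organize this nesting. All computations share the same signals, and identity (2) alone makes the younger ones invisible to the older ones. This identity and lemma 3 replace the hierarchy of computing areas in Margenstern's proof and Hooper's theorem in Kari's. We have made no attempt to keep the number of tiles small.
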